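\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\bl}{\mathrm{Bl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\wtil}{\widetilde}
\newcommand{\hook}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
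\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{An integral Spivak theorem for singular schemes\\ over general base rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the algebraic bordism group of a quasi-projective derived scheme over a field, a Dedekind domain or a complete Noetherian local ring is generated, with integer coefficients, by integral complete intersection schemes. Over the Lazard ring, one birational model of each subvariety suffices. Annala obtained generation by classical cycles over fields and certain discrete valuation rings, after inverting the residual characteristic. Our proof uses neither resolution of singularities nor alterations. We also determine exactly when regular cycles generate, over any Dedekind domain, regular local ring or regular ring containing a field. As applications we obtain integral vanishing, extension and homotopy invariance theorems.
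\end{abstract}

\tableofcontents

\section{Introduction}

The algebraic bordism group $\Omega_\bullet(X)$ of \cite{annala-base} is generated by derived complete intersection schemes mapping projectively to $X$. Allowing derived cycles makes pullbacks easy to define over any base, but it obscures the size of the group. A Spivak theorem, named after the corresponding result for derived manifolds \cite{spivak}, says that the derived cycles were not needed as generators.

Lowrey and Sch\"urg \cite{lowrey-schurg} proved such a theorem over fields of characteristic $0$, where they identified derived bordism with the theory of Levine and Morel \cite{levine-morel}. Annala \cite{annala-spivak} considered a base ring $A$ that is a field or an excellent Henselian discrete valuation ring with perfect residue field. He showed that, after inverting the residual characteristic exponent $e$, the bordism groups of quasi-projective derived $A$-schemes are generated by derived fibre products of regular schemes, and hence by classical complete intersections. The inversion of $e$ comes from the use of alterations. The conditions on $A$ come from Bertini theorems and from a computation with finite $A$-algebras. In this article we remove the inversion of $e$ from the statement on classical cycles, and we allow base rings of arbitrary dimension.

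Several recent results concern the cohomological side of the theory. Bachmann and Hopkins \cite{bachmann-hopkins} showed that $\mathrm{MGL}^{2*,*}$ of a field is the Lazard ring $\Lb$. Buchanan \cite{buchanan} sketches proofs that the cobordism ring $\Omega^*$ of a Noetherian local ring is $\Lb$, and that $\Omega^*$ agrees with $\mathrm{MGL}^{2*,*}$ on smooth quasi-projective schemes over a perfect field. Moreover, projective resolution of singularities for quasi-excellent schemes with $F$-finite residue fields was announced this month; see the account in \cite[Section 1]{chen-ding}. Granting it, Annala's argument can be run with $e=1$ for those of his base rings that it covers. Our proofs use none of these results, and our first theorem includes cases in which resolution is false.

\subsection{Summary of results}

An \emph{lci model} of an integral scheme $Y$ is a projective birational morphism $\wtil Y\to Y$ from an integral complete intersection scheme.

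\begin{thm*}[Theorem \ref{SpivakThm}]
Let $A$ be a field, a Dedekind domain or a complete Noetherian local ring, and let $X$ be a quasi-projective derived $A$-scheme. Then the Abelian group $\Omega_\bullet(X)$ is generated by classes of integral complete intersection schemes. More precisely, every integral closed subscheme $Y\subset X$ has an lci model $\wtil Y$, and for any choice of these models the classes $[\wtil Y\to X]$ generate $\Omega_\bullet(X)$ as an $\Lb$-module.
\end{thm*}

\noindent No excellence is assumed, and the residue fields are arbitrary. The second statement extends the generalized degree formula of \cite{levine-morel}. For $X=\Spec(k)$ it recovers the computation of the cobordism ring of a field.

One would like the generators to be regular. This is impossible in general, even with rational coefficients over a discrete valuation ring (Example \ref{NagataEx}). Our second result identifies the only obstruction.

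\begin{thm*}[Theorem \ref{RegularThm}]
Let $A$ be a Dedekind domain, a regular local ring or a regular ring containing a field, and let $\Lambda\subset\Qb$ be a subring. The following are equivalent:
\begin{enumerate}
\item for every quasi-projective derived $A$-scheme $X$, the $\Lambda$-module $\Omega_\bullet(X)\otimes\Lambda$ is generated by classes of regular schemes;
\item for every integral projective $A$-scheme $Y$, the degrees of the regular projective alterations of $Y$ generate the unit ideal of $\Lambda$.
\end{enumerate}
\end{thm*}

\noindent Known desingularization theorems now give the following.

\begin{cor*}[Corollary \ref{RegularCor}]
Let $A$ be as in Theorem \ref{RegularThm} and excellent. Regular cycles generate $\Omega_\bullet(X)\otimes\Lambda$ over $\Lambda$ if $\dim(A)\le3$ and the positive residual characteristics of $A$ are invertible in $\Lambda$. They generate $\Omega_\bullet(X)$ if $\Qb\subset A$.
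\end{cor*}

\noindent This contains the main theorem of \cite{annala-spivak}, with regular schemes in place of their fibre products. It also covers excellent regular local rings of dimension at most $3$, a case left open there. If the announced resolution theorem is granted, Theorem \ref{RegularThm} gives regular generators with $\Lambda=\Zb$ whenever $A$ is excellent with $F$-finite residue fields.

The vanishing, extension and homotopy invariance theorems of \cite{annala-spivak} also become integral.

\begin{cor*}[Corollaries \ref{VanishCor} and \ref{ExtensionCor}]
For $A$ as in Theorem \ref{RegularThm}, the group $\Omega^A_i(X)$ vanishes for $i<-\dim(A)$. For $A$ as in Theorem \ref{SpivakThm}, restriction to an open subscheme is surjective on $\Omega_\bullet$, and pullback to a vector bundle is bijective.
\end{cor*}

Our starting point is the deformation argument of \cite{lowrey-schurg} and \cite{annala-spivak}. Instead of desingularizing the deformation space, we dominate it by a scheme whose boundary strata are obtained from the base by repeatedly forming $\Pb^1$-bundles and Cartier divisors. These strata may be very singular, but their classes can be computed from the formal group law. This proves the theorem over Dedekind domains. Other base rings are reached by Popescu's approximation theorems.

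The construction of the dominating scheme draws on MacLane's key polynomials \cite{maclane}, on the division procedures of quantifier elimination \cite{cohen}, and on Tevelev's tropical compactifications \cite{tevelev}. Popescu's approximation of valuation rings by complete intersections \cite{popescu-val} is a local precedent, and reducing cycles to intersections of divisors is a theme of \cite{kollar-voisin}.

We do not prove generation by classical cycles over an arbitrary regular ring, and we do not describe the relations among the generators.

\subsection{Conventions}

All derived schemes are Noetherian and of finite Krull dimension, and have an ample line bundle. The truncation of $X$ is $X_\cl$, and the word \emph{scheme} on its own means a classical scheme. Base changes are derived unless we say otherwise. Fields count as Dedekind domains.

\section{Background}

Here we collect the properties of bordism and the commutative algebra that we use.

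\subsection{Algebraic bordism}

A \emph{cycle} on $X$ is a projective morphism $V\to X$ from a derived complete intersection scheme. The group $\Omega_\bullet(X)$ is generated by cycles, subject to the derived double point and decomposition relations. We write $1_V=[V\to V]$. The ring $\Omega^*(X)$ is defined similarly from projective quasi-smooth morphisms. The following facts are from \cite{annala-base} and \cite{annala-spivak}.

\begin{enumerate}
\item[(B1)] $\Omega_\bullet(X)$ is an $\Omega^*(X)$-module. There are projective pushforwards $f_*$ and Gysin pullbacks $f^!$ on $\Omega_\bullet$, and pullbacks $f^*$ and Gysin pushforwards $f_!$ on $\Omega^*$. They satisfy the projection and push-pull formulas.
\item[(B2)] If $X$ is quasi-projective over a regular ring $A$, its cycles are the projective $V\to X$ with $V$ quasi-smooth over $A$. Then $\Omega_\bullet(X)=\Omega^A_*(X)$ is graded by virtual $A$-dimension, and base change of cycles along a map of regular rings induces an $\Lb$-linear homomorphism.
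\item[(B3)] The projective bundle formula holds. Vector bundles have nilpotent Chern classes satisfying the Whitney formula, and the top Chern class is the class of the derived zero locus of any section. First Chern classes obey a formal group law.
\item[(B4)] The induced map $\Lb\to\Omega^*(X)$ is injective for $X\ne\emptyset$. Its image contains the classes $[\Pb^n]$, and is spanned by iterated projective bundles defined over $\Zb$.
\item[(B5)] Let $E=\sum n_iD_i$, with $n_i>0$, be a sum of virtual Cartier divisors on a derived complete intersection, and let $D_I$ be the derived intersection of the $D_i$ with $i\in I$. Then $1_E=\sum_{I\neq\emptyset}(D_I\to E)_*(F_I\cdot1_{D_I})$, where $F_I$ is an $\Lb$-polynomial in the $c_1(\Oc(D_i))$.
\item[(B6)] The rule $[f:V\to X]\mapsto[Rf_*\Oc_V]$ defines a ring map $\Omega^*(X)\to K^0(X)$, which takes the formal group law to $x+y-xy$.
\end{enumerate}

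The next formula is the content of the deformation diagrams in \cite[Section 4.1]{annala-spivak}.

\begin{lem}\label{DeformLem}
Let $i:V\hook U$ be a derived regular embedding into a complete intersection scheme, with normal bundle $\Nc$ of rank $r$. Let $\pi:W\to U\times\Pb^1$ be a projective morphism from a complete intersection scheme, such that the classical inverse image $E$ of $V_\cl\times\infty$ is an effective Cartier divisor. If $\gamma\in\Omega^*(W)$ satisfies $\pi_*(\gamma\cdot1_W)=1_{U\times\Pb^1}$, then
$$1_V=(E\to V)_*\big(c_r(\Nc\otimes\Oc(-E))\cdot\gamma\cdot1_E\big).$$
\end{lem}
\begin{proof}
Let $M$ be the derived blow up \cite{khan-rydh} of $U\times\Pb^1$ in $V\times\infty$. Let $j_0:U\hook M$ be its fibre over $0$, and let $j_\infty:\Ec=\Pb(\Nc\oplus\Oc)\hook M$ be its exceptional divisor, with projection $p:\Ec\to V$. The strict transform $V\times\Pb^1\hook M$ restricts to $j_0i$ over $0$ and to $j_\infty s$ over $\infty$, where $s$ is the zero section. Since $s$ is the zero locus of a section of $\Nc(1)$, every $\beta\in\Omega_\bullet(M)$ satisfies
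$$i^!j_0^!\beta=s^!j_\infty^!\beta=p_*\big(c_r(\Nc(1))\cdot j_\infty^!\beta\big).$$
The scheme $W$ maps to the classical blow up, hence to $M$, and $\Ec$ pulls back to $E$ \cite[Section 2.2]{annala-spivak}. Take for $\beta$ the pushforward of $\gamma\cdot1_W$. Then $j_0^!\beta=1_U$, and the formula follows.
\end{proof}

\subsection{Multiplicities}

The rule $[f:H\to X]\mapsto[Rf_*\Oc_H]$ also defines a homomorphism from $\Omega_\bullet(X)$ to the Grothendieck group of coherent sheaves. Indeed, both defining relations decompose a derived scheme $V$ into pieces $V_1,V_2$ meeting in $V_{12}$, and there is a fibre sequence $\Oc_V\to\Oc_{V_1}\oplus\Oc_{V_2}\to\Oc_{V_{12}}$. By (B6), the correction term of either relation maps to $-[\Oc_{V_{12}}]$. The fibres over $0$ and $\infty$ of a family over $\Pb^1$ have the same class.

Let $Z\subset X$ be a closed subset with a generic point $\zeta$. For a cycle $f:H\to X$ with image in $Z$, put
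$$\ell_\zeta(H)=\sum_i(-1)^i\,\mathrm{length}\,(R^if_*\Oc_H)_\zeta .$$
By the above, $\ell_\zeta$ is a homomorphism on $\Omega_\bullet(X')$ for every $X'$ projective over $X$ with image in $Z$. On an alteration of $\overline{\{\zeta\}}$ it is the degree.

\subsection{Regular rings}

Let $A$ be regular, and let $x$ be a point of a quasi-projective derived $A$-scheme lying over $\pfr\subset A$. Put
$$\delta(x)=\mathrm{trdeg}\big(\kappa(x)/\kappa(\pfr)\big)-\mathrm{ht}(\pfr)\ \ge\ -\dim(A).$$
By the dimension formula, $\delta$ drops by one under immediate specialization, a point $x\in\Pb^n_A$ has codimension $n-\delta(x)$, and an integral complete intersection with generic point $x$ has virtual $A$-dimension $\delta(x)$.

\begin{defn}
A regular ring is \emph{approximable} if it is a filtered colimit of regular finitely generated algebras over some Dedekind domain.
\end{defn}

Dedekind domains are approximable. So are regular rings containing a field, which are filtered colimits of smooth algebras over the prime field \cite{popescu}. So are regular local rings: they are filtered colimits of regular local rings essentially of finite type over $\Zb$ \cite{popescu-swan}, and the latter are localizations of regular finitely generated $\Zb$-algebras.

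We also need the following consequence of Quillen's proof of the Gersten conjecture.

\begin{thm}[{\cite[Section 7, Theorem 5.11]{quillen}}]\label{QuillenThm}
Let $O$ be a regular local ring essentially of finite type over a field. Every algebraic cycle of positive codimension on $\Spec(O)$ is a sum of divisors of rational functions on integral closed subschemes.
\end{thm}

\section{Complete intersection models}

This section constructs our substitute for resolution of singularities. The way the models are built will matter as much as their existence.

\subsection{Pairs and towers}

\begin{defn}
A \emph{pair} is an integral complete intersection scheme $T$ with finitely many effective Cartier divisors $D_i$, the \emph{boundary divisors}, such that at each point the local equations of the $D_i$ through that point form a regular sequence. Empty divisors are discarded. The \emph{strata} are $T_I=\bigcap_{i\in I}D_i$, including $T_\emptyset=T$, and we put $T_I^\circ=T_I\setminus\bigcup_{i\notin I}D_i$. A \emph{boundary bundle} is a line bundle $\Oc(\sum n_iD_i)$.

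A nonzero rational function $f$ is \emph{monomial} if its Cartier divisor has the form $\sum n_i(f)D_i$. For monomials $f$ and $g$, we say that $f$ \emph{divides} $g$ at $t$ if $n_i(f)\le n_i(g)$ for all $D_i\ni t$. A finite set of monomials is \emph{ordered} if at every point, of any two of them, one divides the other.
\end{defn}

The strata are complete intersections, so they have no embedded points, and their generic points lie in $T^\circ_I$. They need not be reduced or irreducible.

\begin{rem}\label{OrderedRem}
An ordered set $\{h_a\}$ generates the fractional ideal of the divisor $\sum_i\min_a n_i(h_a)D_i$. This has two consequences.
\begin{enumerate}
\item A rational map to $\Pb^n$ whose nonzero coordinates are ordered is a morphism, and $\Oc(1)$ pulls back to a boundary bundle.
\item Let $\Jc\ne0$ be an ideal on an integral scheme $Y$. Choose a line bundle $M$, nonzero sections $s_a$ generating $\Jc\otimes M$, and nonzero sections $\sigma_b$ generating $M$. If the functions $s_a/\sigma_0$ and $\sigma_b/\sigma_0$ are ordered on a pair birational over $Y$, then $\Jc$ pulls back to the ideal of a divisor $\sum n_iD_i$ with $n_i\ge0$. On each stratum this ideal becomes either zero or invertible.
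\end{enumerate}
\end{rem}

\begin{defn}
Let $S$ be a scheme and $G\subset\Pic(S)$ a subgroup. A \emph{tower} over $(S,G)$ is a composition $S_m\to\cdots\to S_0=S$, with subgroups $G_k\subset\Pic(S_k)$ and $G_0=G$, in which each step is of one of two kinds:
\begin{enumerate}
\item $S_{k+1}=\Pb(L\oplus\Oc)$ with $L\in G_k$, and $G_{k+1}$ is generated by $G_k$ and $\Oc(1)$;
\item $S_{k+1}$ is an effective Cartier divisor on $S_k$ with class in $G_k$, and $G_{k+1}$ is the image of $G_k$.
\end{enumerate}
The elements of $G_m$ are called \emph{tautological}. When $G$ is not mentioned, it is $\Pic(S)$. Enlarging $G$ preserves towers.

A morphism $W\to T$ between pairs is a \emph{stratified tower} if every nonempty stratum $W_I$ maps to a stratum $T_J$ in such a way that
\begin{enumerate}
\item[(a)] $W_I$ is a tower over $T_J$ with its group of boundary bundles, and the boundary bundles of $W$ are tautological on $W_I$;
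\item[(b)] $W_I^\circ$ maps flatly to $T_J^\circ$.
\end{enumerate}
\end{defn}

Stratified towers are closed under composition. The projection $T\times\Pb^1\to T$ is one, if $0$ and $\infty$ are added to the boundary. Further examples come from monomial principalization, due to Goward \cite{goward} for normal crossings and to Harris \cite{harris} in the singular case.

\begin{lem}\label{MonomialLem}
Any finite set of monomials on a pair $T$ becomes ordered after a sequence of blow ups, each in the intersection of two boundary divisors. Such a blow up is a stratified tower.
\end{lem}
\begin{proof}
Let $z_1,z_2$ be local equations of $D_1,D_2$. The blow up of $D_1\cap D_2$ is a Cartier divisor in $\Pb(\Oc(D_1)\oplus\Oc(D_2))$, with charts $z_1=wz_2$ and $z_2=w'z_1$. Its boundary consists of the exceptional divisor $E$, the disjoint divisors $D'_a=D_a-E$ for $a=1,2$, and the pullbacks of the other $D_i$. The charts show that this is a pair.

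Let $I$ be a set of indices other than $1,2$. The stratum indexed by $I$ is a Cartier divisor in the $\Pb^1$-bundle over $T_I$. Its intersection with $E$ is the $\Pb^1$-bundle over $T_{I\cup\{1,2\}}$. Its intersections with $D_a'$ and with $D'_a\cap E$ are isomorphic to $T_{I\cup\{a\}}$ and $T_{I\cup\{1,2\}}$. This gives (a). On open strata the maps are isomorphisms or $\Gb_m$-torsors, which gives (b).

Let $\sum n_iD_i$ be the divisor of the ratio of two of the monomials. Call $(i,j)$ bad if $D_i$ meets $D_j$ and $n_i>0>n_j$. Blow up a bad $(i,j)$ with maximal gap $n_i-n_j$. This separates $D_i$ from $D_j$, and $E$ has coefficient $n_i+n_j$. If $E$ meets the transform of $D_k$ and $n_i+n_j>0>n_k$, then $(i,k)$ was bad with a strictly larger gap. The opposite case is symmetric. So the maximal gap, or the number of times it is attained, decreases, and eventually nothing is bad. This state persists under further blow ups, so we can treat the ratios one at a time.
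\end{proof}

\subsection{Adjoining one element}

The following is the main geometric construction.

\begin{prop}\label{CurveProp}
Let $K$ be a field and let $\Sigma\subset K(x)^\times$ be finite. There is a finite set $\Sigma'\subset K^\times$ with the following property. For every pair $T$ with function field $K$ on which $\Sigma'$ is monomial, there is a stratified tower $C\to T$ with function field $K(x)$ on which $\Sigma$ is ordered.
\end{prop}
\begin{proof}
By Lemma \ref{MonomialLem}, it is enough to make $\Sigma$ monomial.

\emph{Step 1: the equations.} Begin with $x$ and the nonconstant numerators and denominators of the elements of $\Sigma$, scaled to be monic. Whenever $f,\phi$ belong to our set and $\deg\phi\le\deg f$, expand $f=\sum a_i\phi^i$ with $\deg a_i<\deg\phi$, and add the nonconstant $a_i$, scaled to be monic. If the $\phi$ are treated in order of decreasing degree, this ends with a finite set. List it by nondecreasing degree as $f_1=x,f_2,\dots,f_n$, and put $f_0=1$. For $1\le k<j\le n$ we then have
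$$f_j=\sum_i c_{jki}\,f_{l(j,k,i)}\,f_k^{\,i},\qquad c_{jki}\in K^\times,\quad l(j,k,i)<k,$$
where $i$ runs over the exponents that occur. Let $\Sigma'$ consist of the $c_{jki}$ and the leading coefficients of the numerators and denominators we began with.

Given $T$, form the pair $T\times(\Pb^1)^n$ with coordinates $u_1,\dots,u_n$. Put $u_0=1$ and
$$R_{jk}=u_j-\sum_ic_{jki}\,u_{l(j,k,i)}\,u_k^{\,i}.$$
The terms of the $R_{jk}$ are monomials. Let $Y\to T\times(\Pb^1)^n$ be given by Lemma \ref{MonomialLem}, so that they are ordered on $Y$.

Fix $y\in Y_I^\circ$. Call a term of $R_{jk}$ \emph{dominant} if it divides all terms of $R_{jk}$ at $y$. Define $k_2=1$ and
$$k_{j+1}=\begin{cases}k_j&\text{if $u_j$ is a dominant term of $R_{jk_j}$,}\\ j&\text{otherwise.}\end{cases}$$
Choose a dominant term $\mu_j$ of $R_{jk_j}$, and put $\rho_j=R_{jk_j}/\mu_j\in\Oc_{Y,y}$. These choices can be made to depend only on $I$.

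\emph{Step 2: a regular sequence.} Let $t\in T_J^\circ$ be the image of $y$. We claim that if $\rho_2,\dots,\rho_m$ vanish at $y$, then they form a regular sequence in $\Oc_{Y_I,y}$, with quotient flat over $\Oc_{T_J,t}$.

Let $z_1,\dots,z_a$ be equations of the boundary divisors through $t$. The group of formal Laurent monomials in the $z$'s and $u$'s has a basis $w_1,\dots,w_{a+n}$ with two properties. First, $w_1,\dots,w_b$ are equations of the boundary divisors through $y$. Second, the remaining $w$'s identify $Y_I^\circ$ with $T_J^\circ\times\Gb_m^{a+n-b}$ over a neighbourhood of $t$. This is clear for $T\times(\Pb^1)^n$, and it is preserved by each blow up, whose charts replace a basis element by its ratio with another one.

So the fibre $\Phi$ of $Y_I^\circ$ over $t$ is a torus, and $\Spec\,\kappa(t)[z^{\pm1},u^{\pm1}]=\Phi\times\Gb_m^b$. Each term of $R_{jk_j}$ is a unit of $\Oc_{T,t}$ times a Laurent monomial. Let $\overline R_j\in\kappa(t)[z^{\pm1},u^{\pm1}]$ be the sum of the dominant terms, with these units evaluated at $t$. The other terms, divided by $\mu_j$, vanish on $Y_I$. Hence $\overline R_j$ is the pullback of $\rho_j|_\Phi$, up to a unit. By the local flatness criterion \cite[Corollary to Theorem 22.5]{matsumura}, it suffices to show that $\overline R_2,\dots,\overline R_m$ define a locus of codimension at least $m-1$.

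These equations involve only $z$ and $u_1,\dots,u_m$. Give the $z$'s nonzero values in an algebraically closed field, and consider the solutions with all $u_i\neq0$. With $k=k_{m+1}$, we show by induction on $m$:
\begin{quote}
on the solution set, $u_1,\dots,u_{k-1}$ take finitely many values, and $u_{k+1},\dots,u_m$ are determined by $u_1,\dots,u_k$.
\end{quote}
For $m=1$ there is nothing to prove. Assume this for $m-1$, and let $k=k_m$. If $u_m$ is dominant, then $\overline R_m$ expresses $u_m$ in terms of the earlier variables. Otherwise $\overline R_m$ is a nonempty sum of terms $\bar c_i\,u_{l_i}u_k^i$, with distinct exponents $i$, with $\bar c_i\ne0$ and with $l_i<k$. For each of the finitely many values of $u_1,\dots,u_{k-1}$, this is a nonzero polynomial in $u_k$. Thus $u_k$, and then all of $u_1,\dots,u_{m-1}$, take finitely many values. As $k_{m+1}=m$ in this case, the induction is complete. The solution set in $\Gb_m^m$ therefore has dimension at most one, which proves the claim.

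\emph{Step 3: the graph.} Write $T^\circ=T_\emptyset^\circ$. The coefficients of the $f_j$ are among the $c_{j1i}$, so they are regular on $T^\circ$. Let $Z_m\subset Y$ be the closure of the integral scheme
$$Z_m^\circ=\{u_j=f_j(u_1)\text{ for }2\le j\le m\}\subset T^\circ\times\Gb_m^n.$$
On $Z^\circ_{j-1}$, each $R_{jk}$ equals $u_j-f_j(u_1)$. So, near $y$ and away from the boundary, $\rho_2,\dots,\rho_m$ define $Z_m^\circ$. If they vanish at $y$, then $w_1,\dots,w_b,\rho_2,\dots,\rho_m$ is a regular sequence in $\Oc_{Y,y}$ by Step 2, in any order. Then $w_1\cdots w_b$ is a nonzerodivisor modulo the $\rho_j$. It follows in all cases that $\rho_2,\dots,\rho_m$ generate the ideal of $Z_m$ at $y$.

Consequently, $Z_m$ is a pair with the boundary induced from $Y$, its open strata are flat over those of $T$, and $Z_m\cap Y_I$ is an effective Cartier divisor on $Z_{m-1}\cap Y_I$.

\emph{Step 4: the line bundles.} We check that the divisor $Z_m\subset Z_{m-1}$ defines a boundary bundle. On $Z_{m-1}$, the rational function $g=u_m-f_m(u_1)$ equals $\mu_m\rho_m$, for the choices attached to any $I$. For a boundary divisor $D_i$ of $Y$, let $e_i$ be the coefficient of $D_i$ in the term $\mu_m$ attached to $I=\{i\}$.

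Let $y\in Z_{m-1}\cap D_i$, and let $y'$ be a generic point of $Z_{m-1}\cap D_i$ specializing to $y$. The point $y'$ lies on no other boundary divisor, and not on $Z_m$. So the functions $\rho_m$ attached to $y$ and to $y'$ are both units at $y'$. Hence the term $\mu_m$ attached to $y$ also has coefficient $e_i$ along $D_i$. Therefore $\dv(g)=Z_m+\sum e_iD_i$ on $Z_{m-1}$.

It follows that $C=Z_n$ is a stratified tower over $T$. Its function field is $K(x)$ with $x=u_1$. The functions $f_j=u_j$ and the elements of $\Sigma'$ are monomial on $C$, and hence so is $\Sigma$.
\end{proof}

Algebraic extensions appear as boundary divisors.

\begin{lem}\label{AlgebraicLem}
In Proposition \ref{CurveProp}, suppose that $\Sigma$ contains $1$, $x$ and an irreducible polynomial $F$. Then the generic fibre of $C\to T$ is $\Pb^1_K$, and the zero $\xi\in\Pb^1_K$ of $F$ lies on a unique boundary divisor $\Gamma$. With the traces of the other boundary divisors, $\Gamma$ is a pair with function field $K[x]/(F)$. The elements of $\Sigma$ that are units at $\xi$ restrict to an ordered set on $\Gamma$.
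\end{lem}
\begin{proof}
The generic fibre is integral, and proper and birational over $\Pb^1_K$, so it equals $\Pb^1_K$. The monomial $F$ is a uniformizer at $\xi$. Hence exactly one boundary divisor $\Gamma$ contains $\xi$, it is reduced there, and it has coefficient $1$ in $\dv(F)$. By (b), the generic points of $\Gamma$ lie in $\Pb^1_K$. They are zeros of $F$, so $\xi$ is the only one. As $\Gamma$ has no embedded points, it is integral. The remaining assertions follow from the definitions.
\end{proof}

\subsection{Existence of models}

We say that an integral scheme $S$ \emph{has enough pairs} if every finite set of nonzero rational functions is monomial on some pair that is projective and birational over $S$. Such a scheme has an lci model.

\begin{prop}\label{ModelProp}
Let $A$ be a Dedekind domain or a complete Noetherian local ring. Every integral quasi-projective $A$-scheme has enough pairs.
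\end{prop}
\begin{proof}
Suppose that $S$ has enough pairs, and let $Y\subset\Pb^n_S$ be integral, closed and dominant over $S$. Write the function field of $Y$ as an iterated simple extension of that of $S$. By Lemma \ref{MonomialLem}, Proposition \ref{CurveProp} and Lemma \ref{AlgebraicLem}, any finite set of its nonzero elements is ordered on a pair that has this function field and is projective over $S$. If we include the ratios of the coordinates of $Y$, the pair maps to $Y$. So $Y$ and its open subschemes have enough pairs.

It remains to treat $S=\Spec(A/\pfr)$. For a Dedekind domain, take $S$ itself with finitely many closed points as boundary. A complete local domain is finite over a subring $B=O[[t_1,\dots,t_n]]$, where $O$ is a field or a complete discrete valuation ring. So it suffices to treat $B$, and we use induction on $n$.

Put $B'=O[[t_1,\dots,t_{n-1}]]$. After a change of variables, Weierstrass preparation writes finitely many given nonzero elements of $B$ as units times elements of $B'[t_n]$. By induction and the first paragraph, the latter are monomial on a pair $T$ that is projective and birational over the regular ring $B'[t_n]$. The map $B'[t_n]\to B$ is flat. Hence $T_B$ is a complete intersection, and the boundary equations remain regular sequences. The associated points of $T_B$ lie in its generic fibre over $T$, which is a localization of $\Spec(B)$. So $T_B$ is integral and birational over $B$, and it is the required pair.
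\end{proof}

\section{Spivak's theorem over Dedekind domains}

We now insert these models into Lemma \ref{DeformLem}. In this section $R$ is a Dedekind domain.

\subsection{Classes of towers}

A \emph{Chern polynomial} is an $\Lb$-polynomial in first Chern classes of line bundles. A \emph{tautological class} on a tower is a Chern polynomial in tautological bundles. By nilpotence, a Chern polynomial with constant term $1$ has an inverse that is a Chern polynomial in the same bundles.

\begin{lem}\label{TowerLem}
\begin{enumerate}
\item For a tower $D\to S$, the pushforward of a tautological class is a Chern polynomial on $S$.
\item If $p:V'\to V$ is the complete flag bundle of a vector bundle on a derived scheme, then $p_!(\gamma)=1$ for some Chern polynomial $\gamma$ on $V'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be a vector bundle of rank $r$, with projection $q$ from $\Pb(E)$. For a sufficiently negative power $M$ of any ample bundle, $E\otimes M$ is a subbundle of some $\Oc^{N}$. If $Q$ is the quotient, then $\Pb(E)$ is the zero locus of a section of $Q(1)$ on $\Pb^{N-1}$. Thus $q_!(c_1(\Oc(1))^i)$ is the pushforward from $\Pb^{N-1}$ of
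$$c_1(M(1))^i\cdot c_{N-r}(Q(1)).$$
By (B3), this is an $\Lb$-polynomial in the hyperplane class $h$ and the Chern classes of $E$ and $M$. It reduces to $h^{i+N-r}$ when the latter are set to zero. Since $h^j$ pushes forward to $[\Pb^{N-1-j}]$, the class $q_!(c_1(\Oc(1))^i)$ is an $\Lb$-polynomial in the Chern classes of $E$ and $M$. For $i=r-1$ its constant term is $1$.

For (1), push forward one step at a time. Each $G_k$ contains an ample bundle, so the above computation applies to the $\Pb^1$-bundles. A divisor step multiplies by a tautological first Chern class.

For (2), divide $c_1(\Oc(1))^{r-1}$ by its invertible pushforward at each step of the flag bundle, and multiply the resulting classes. All the vector bundles involved are filtered by line bundles on $V'$.
\end{proof}

\begin{lem}\label{UnitLem}
Let $\Pi$ be a product of projective spaces over an integral scheme $S$. Let $W\to S$ be an integral tower, and let $\pi:W\to\Pi$ be a birational $S$-morphism under which the bundles $\Oc(1)$ become tautological. Then $\pi_!(\gamma)=1$ for a tautological class $\gamma$.
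\end{lem}
\begin{proof}
The morphism $\pi$ is quasi-smooth. Write $\Theta=\pi_!(1)=\sum_{\mathbf i}\alpha_{\mathbf i}h^{\mathbf i}$ by the projective bundle formula, with $\alpha_{\mathbf i}\in\Omega^*(S)$. If $\mathbf n$ lists the dimensions of the factors of $\Pi$, then $h^{\mathbf n-\mathbf i}\Theta$ pushes forward to
$$\alpha_{\mathbf i}+\sum_{\mathbf j<\mathbf i}[\Pb^{\mathbf i-\mathbf j}]\,\alpha_{\mathbf j}\in\Omega^*(S).$$
This is a Chern polynomial by Lemma \ref{TowerLem}. By induction, so are all the $\alpha_{\mathbf i}$, and hence so is $\Theta$. Restriction to the generic point and (B4) show that its constant term is $1$. Take $\gamma=\pi^*\Theta^{-1}$.
\end{proof}

\subsection{Decomposing the fundamental class}

\begin{prop}\label{DecompProp}
Let $S$ be an integral scheme with function field $K$. Let $V$ be a quasi-smooth derived $S$-scheme with an immersion into $\Pb^n_S$, let $\overline V$ be the scheme theoretic closure of $V_\cl$, and let $\Jc$ be an ideal on $V_\cl$. There is a finite set $\Sigma\subset K^\times$ with the following property.

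Let $T$ be a pair, projective and birational over $S$, on which $\Sigma$ is monomial. Then $1_{V_T}$ is a finite sum of classes
$$(D'\to V_T)_*(\tau\cdot1_{D'}).$$
Here $D$ is a stratum of a stratified tower over $T$, equipped with an $S$-morphism to $\overline V$ and a tautological class $\tau$, and $D'\subset D$ is the inverse image of $V_\cl$. The ideal $\Jc\Oc_{D'}$ is zero or invertible.
\end{prop}
\begin{proof}
We may assume that $V$ is connected. Let $V'\to V$ be the flag bundle of the normal bundle of the immersion, and choose $\gamma'$ on $V'$ as in Lemma \ref{TowerLem}(2). The class in $K^0(V')$ of the cotangent complex of $V'/S$ is an integral combination of line bundles.

Only finitely many line bundles occur in this class and in $\gamma'$. Write each as a difference of globally generated ones. We obtain an immersion of $V'$ into a product $\Pi$ of projective spaces over $S$, one factor being $\Pb^n_S$, such that all these bundles extend to $\Pi$. The class of its normal bundle $\Nc$ is then a combination of line bundles from $\Pi$. The closure $\overline{V'}$ of $V'_\cl$ maps to $\overline V$, and the inverse image of $V_\cl$ is $V'_\cl$ because $V'\to V$ is proper.

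On $\Pi\times\Pb^1$, consider the ideal of $\overline{V'}\times\infty$, and the pullback of the ideal of the closure in $\Pi$ of the zero scheme of $\Jc\Oc_{V'_\cl}$. Take the rational functions attached by Remark \ref{OrderedRem} to these ideals, if they are nonzero, and to the projections of $\Pi\times\Pb^1$. They lie in a purely transcendental extension of $K$. Applying Proposition \ref{CurveProp} once for each variable produces a finite set $\Sigma\subset K^\times$.

Given $T$, we get a stratified tower $W\to T$ and a birational morphism $\pi:W\to\Pi_T\times\Pb^1$. The inverse image $E$ of $\overline{V'}\times\infty$ is an effective combination of boundary divisors. By Lemma \ref{UnitLem}, there is a tautological $\gamma$ with $\pi_!(\gamma)=1$.

Put $U=\Pi\setminus(\overline{V'}\setminus V'_\cl)$, and let $E'$ be the part of $E$ over $U$. Lemma \ref{DeformLem} for $V'_T\hook U_T$ gives
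$$1_{V_T}=(E'\to V_T)_*\big(\gamma'\cdot c_r(\Nc\otimes\Oc(-E))\cdot\gamma\cdot1_{E'}\big).$$
The coefficient of $1_{E'}$ is a Chern polynomial in boundary bundles of $W$ and line bundles from $T$. Expanding $1_{E'}$ by (B5) gives the required sum, over the strata $D\subset E$. The assertion on $\Jc$ follows from Remark \ref{OrderedRem}(2).
\end{proof}

\begin{cor}\label{DescentCor}
Let $X$ be a quasi-projective derived $R$-scheme.
\begin{enumerate}
\item For a closed subscheme $Z\subset X_\cl$ with classical blow up $\bl_Z(X_\cl)$, the map $\Omega_\bullet(\bl_Z(X_\cl))\oplus\Omega_\bullet(Z)\to\Omega_\bullet(X)$ is surjective.
\item $\Omega_\bullet(X)$ is generated by classes pushed forward from the reduced irreducible components of $X$.
\item If $X$ is a subscheme of $\Pb^n_R$ with closure $\overline X$, then $\Omega_\bullet(\overline X)\to\Omega_\bullet(X)$ is surjective.
\end{enumerate}
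\end{cor}
\begin{proof}
Apply Proposition \ref{DecompProp} to a cycle $V\to X$, with $S=T=\Spec(R)$. For (1), let $\Jc$ be generated by the ideal of $Z$. Then each $D'$ maps to $Z$ or to the blow up. For (2), apply (1) first to $Z=X_{\mathrm{red}}$, whose blow up is empty, and then to the components one at a time.

For (3), choose the immersion of $V$ through $X\times\Pb^m$ and the Segre embedding. Then $\overline V$ maps to $\overline X$, and the inverse image of $X$ is $V_\cl$. The classes $\tau\cdot1_D$ provide the extension.
\end{proof}

\subsection{The class at the generic point}

Let $X$ be integral. A class on a derived $X$-scheme is \emph{vertical} if it is a combination of cycles whose images in $X$ miss the generic point. We write $\equiv$ for congruence modulo vertical classes.

\begin{prop}\label{GenericProp}
Let $X$ be an integral projective $R$-scheme, and fix finitely many cycles $V\to X$. There is a pair $\Gamma$, projective and birational over $X$, such that for each of these cycles:
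\begin{enumerate}
\item $1_V$ is congruent to a sum of classes $g_*(\tau\cdot1_D)$, where $D\to\Gamma$ is a tower, $\tau$ is tautological and $g:D\to V$ is an $X$-morphism;
\item $[V\to X]\equiv\lambda[\Gamma\to X]$ for some $\lambda\in\Lb$, and $\lambda=1$ if $V$ is an lci model of $X$.
\end{enumerate}
\end{prop}
\begin{proof}
First, (1) implies (2). By Lemma \ref{TowerLem}, $\tau$ pushes forward to a Chern polynomial on $\Gamma$. Its nonconstant terms are vertical, since every line bundle is a difference of two with nonzero sections. The last assertion follows by restricting to the generic point and using (B4).

To prove (1), we may assume that $X$ dominates $\Spec(R)$, replacing $R$ by a residue field if necessary. Let the function field $L$ of $X$ be generated by $m\ge1$ elements over that of $R$. We use induction on $m$. Write $L=K(\alpha)$, where $K$ is generated by $m-1$ elements. Let $X_1$ be an integral projective $R$-scheme with function field $K$, taking $X_1=\Spec(R)$ if $m=1$. Each choice below is made for all the cycles at once.

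\emph{Reductions.} The rational map from $X$ to $X_1\times\Pb^1$ given by $\alpha$ becomes a morphism on the blow up of a nonzero ideal. By Corollary \ref{DescentCor}(1), applied to $V$, the class $1_V$ is congruent to a combination of cycles that map to this blow up. So we may assume that the map is a morphism. The generic fibre $X_K$ of $X\to X_1$ is then a closed subscheme of $\Pb^1_K$, namely $\Pb^1_K$ or $\Spec(L)$.

Classes vertical over $X_1$ are vertical over $X$. By (1) for $X_1$, we may therefore assume that $V\to X_1$ lifts to a quasi-smooth morphism $V\to T$, where $T$ is an lci model of $X_1$. For $m=1$ this holds with $T=\Spec(R)$. Then $V\to T\times\Pb^1$ is quasi-smooth and projective.

\emph{Choice of $\Gamma$.} Let $\Sigma\subset K(x)^\times$ be given by Proposition \ref{DecompProp} for $V\to T\times\Pb^1$ and $\Jc=0$. Add $1$ and $x$, and the minimal polynomial of $\alpha$ if $\alpha$ is algebraic over $K$. Also add functions whose values at $x=\alpha$ are the nonzero coordinate ratios of a projective embedding of $X$.

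Let $\Sigma'$ be given by Proposition \ref{CurveProp}. Choose a pair $T'$, projective and birational over $T$, on which $\Sigma'$ is monomial, taking $T'=T$ if $m=1$. We obtain a stratified tower $C\to T'$ and a birational morphism $C\to T'\times\Pb^1$. If $\alpha$ is transcendental, put $\Gamma=C$. Otherwise let $\Gamma\subset C$ be as in Lemma \ref{AlgebraicLem}. In both cases $\Gamma$ maps birationally to $X$.

\emph{The decomposition.} The class $[T'\to T]-1_T$ is vertical over $T$. This is trivial for $m=1$, and follows from (2) for $T$ otherwise. Gysin pullback along $V\to T$ gives $1_V\equiv[V_{T'}\to V]$. By Lemma \ref{UnitLem}, $1_{V_{T'}}$ is the pushforward of $\gamma\cdot1_{V_C}$, where $V_C=V\times_{T\times\Pb^1}C$ and $\gamma$ is a Chern polynomial on $C$.

Proposition \ref{DecompProp} for the pair $C$ now shows that $1_V$ is congruent to a sum of classes $g_*(\tau\cdot1_D)$. Each $D$ is a nonempty tower over a stratum $C_J$, and its generic points map to generic points of $C_J$.

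Suppose that $D$ has a point over the generic point of $X$. This point maps to the generic point of $\Gamma$ in $C$, so $C_J$ is $\Gamma$ or $C$. In the algebraic case $D$ cannot dominate $C$, because $V_K\to\Pb^1_K$ factors through $\Spec(L)$. So all terms with $C_J\ne\Gamma$ are vertical.

Finally, suppose that $C_J=\Gamma$. The maps $D\to\Gamma\to X$ and $D\to V\to X$ agree on $D_K$, since they induce the same map to $\Pb^1_K$. All associated points of $D$ lie in $D_K$, so the two maps are equal. Thus $g$ is an $X$-morphism.
\end{proof}

\begin{thm}\label{DedekindThm}
Let $X$ be a quasi-projective derived $R$-scheme. For each $x\in X$, choose an lci model $\wtil X_x$ of the reduced closure of $x$. Then the classes $[\wtil X_x\to X]$ generate $\Omega_\bullet(X)$ as an $\Lb$-module.
\end{thm}
\begin{proof}
We use Noetherian induction. By Corollary \ref{DescentCor}(2), we may assume that $X$ is integral, with chosen model $\wtil X$. Let $\beta\in\Omega_\bullet(X)$. By Corollary \ref{DescentCor}(3), both $\beta$ and $[\wtil X]$ extend to a projective closure. By Proposition \ref{GenericProp}, both are then congruent to $\Lb$-multiples of the class of one lci model of $X$. For $[\wtil X]$ the multiple is $1$, as we see at the generic point. So $\beta\equiv\lambda[\wtil X]$ for some $\lambda\in\Lb$.

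A vertical cycle $V\to X$ comes from a proper closed subscheme of $X$, by Corollary \ref{DescentCor}(2) for $V$. The induction hypothesis applies to it.
\end{proof}

\section{General base rings and applications}

In this section we pass to approximable rings and deduce the results of the introduction.

\subsection{Approximation}

When data are descended to a finitely generated ring, a generic point need not map to a generic point. The following lemma deals with this.

\begin{lem}\label{MovingLem}
Let $Z$ be a quasi-projective scheme over a Dedekind domain $R$. Let $\zeta\in Z$ be a point whose local ring is regular and essentially of finite type over a field. Let $z$ be the generic point of the component through $\zeta$, and let $M\subset\Omega_\bullet(Z)$ be generated by the cycles whose images miss $\zeta$. Then $\Omega_\bullet(Z)=\Lb\cdot[\wtil Z_z]+M$.
\end{lem}
\begin{proof}
Note that $M$ is an $\Lb$-submodule. By Theorem \ref{DedekindThm}, it is enough to show that $[\wtil Z_y]\in M$ for all $y\ne z$. We use induction on $d=\delta(y)$, and we may assume that $y$ specializes to $\zeta$.

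By Theorem \ref{QuillenThm}, there are integral closed subschemes $Y_j\subset Z$ of $\delta$-dimension $d+1$, with nonzero rational functions $f_j$, such that $\sum\dv(f_j)$ is the sum of $\overline{\{y\}}$ and a cycle missing $\zeta$. Choose an lci model of $Y_j$ on which $f_j$ is a morphism to $\Pb^1$. Its fibres $D_{j,0}$ and $D_{j,\infty}$ are effective Cartier divisors. All of them map to a closed subscheme $Z'\subset Z$ on which $\delta\le d$. The class
$$\beta=\sum_j\big([D_{j,0}]-[D_{j,\infty}]\big)\in\Omega^R_d(Z')$$
maps to zero in $\Omega_\bullet(Z)$.

Write $\beta=\sum_{x\in Z'}\lambda_x[\wtil Z_x]$ with homogeneous $\lambda_x\in\Lb$. If $\delta(x)=d$, then $\lambda_x$ is the integer $\ell_x(\beta)$. This is the coefficient of $x$ in $\sum\dv(f_j)$, since principal divisors are compatible with proper birational pushforward. So, in $\Omega_\bullet(Z)$, the class $[\wtil Z_y]$ is a combination of cycles missing $\zeta$ and of classes $[\wtil Z_x]$ with $\delta(x)<d$. The latter lie in $M$ by induction.
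\end{proof}

For a subset $B$ of a derived scheme $V$, let $N(B)\subset\Omega_\bullet(V)$ be generated by the cycles with image in $B$.

\begin{prop}\label{ApproxProp}
Let $A$ be an approximable regular ring and let $V$ be a quasi-smooth quasi-projective derived $A$-scheme. Let $Z\subset V$ be a closed subset with a generic point $\zeta$. Consider the cycles $W\to V$ of virtual $A$-dimension $\delta(\zeta)$ with image in $Z$.
\begin{enumerate}
\item There is such a cycle with $\ell_\zeta(W)=1$.
\item Every such cycle satisfies $\ell_\zeta(W)\cdot N(Z)\subset\Lb\cdot[W]+N(Z\setminus\{\zeta\})$.
\end{enumerate}
\end{prop}
\begin{proof}
Give $Z$ the reduced structure. Embed $V$ as a closed derived subscheme of an open $P\subset\Pb^n_A$. Near $\zeta$, the ideal of $Z$ is generated by a regular system of parameters $g_1,\dots,g_c$ of $\Oc_{P,\zeta}$, where $c=n-\delta(\zeta)$. For (2), fix $W$ and another cycle $H\to V$ with image in $Z$.

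Write $A$ as a filtered colimit of regular finitely generated algebras over a Dedekind domain $R$. All our data are of finite presentation. By the usual limit arguments (see \cite[Section 4.4]{lurie}), they descend to one of these algebras $A_0$. We obtain an open $P_0\subset\Pb^n_{A_0}$, a quasi-smooth closed $V_0\subset P_0$, cycles $W_0,H_0$ on $V_0$, and a closed subscheme $Z_0\subset(V_0)_\cl$ whose classical base change is $Z$. Let $\zeta_0$ be the image of $\zeta$. After passing to a later $A_0$, we may assume that:
\begin{itemize}
\item $W_0$ and $H_0$ have image in $Z_0$, and $W_0$ has virtual $A_0$-dimension $n-c$;
\item near $\zeta_0$, the ideal of $Z_0$ is generated by descents of $g_1,\dots,g_c$;
\item if $\zeta$ lies over a closed point of $\Spec(R)$, then so does a neighbourhood of $\zeta_0$ in $Z_0$, scheme theoretically.
\end{itemize}

The $g_i$ are linearly independent modulo the square of the maximal ideal of $\Oc_{P_0,\zeta_0}$, because this holds in $\Oc_{P,\zeta}$. Hence $\Oc_{Z_0,\zeta_0}$ is regular, and it is essentially of finite type over a field. Let $z_0$ be its generic point, and let $\wtil Z_0$ be an lci model of the closure of $z_0$. Its virtual $A_0$-dimension is $n-c$.

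We claim that every cycle $f:G_0\to V_0$ with image in $Z_0$, and with base change $G\to V$, satisfies
\begin{equation}\label{LengthEq}
\ell_{z_0}(G_0)=\ell_\zeta(G).
\end{equation}
Indeed, by d\'evissage, the Grothendieck group of perfect $\Oc_{P_0,\zeta_0}$-complexes supported on $Z_0$ is generated by the Koszul complex of $g_1,\dots,g_c$. This complex has length one at $z_0$, and its pullback has length one at $\zeta$. Apply this to $Rf_*\Oc_{G_0}$, which pulls back to the direct image of $\Oc_G$. In particular, the base change of $\wtil Z_0$ proves (1).

By Corollary \ref{DescentCor}(2), the classes $1_{W_0}$ and $1_{H_0}$ come from the reductions of $W_0$ and $H_0$, which map to $Z_0$. By Lemma \ref{MovingLem}, the resulting classes on $Z_0$ have the form $m[\wtil Z_0]+\mu$ and $\lambda[\wtil Z_0]+\mu'$, with $m,\lambda\in\Lb$ and with $\mu,\mu'$ combinations of cycles missing $\zeta_0$. For degree reasons we can take $m\in\Zb$. Then $m=\ell_{z_0}(W_0)=\ell_\zeta(W)$ by \eqref{LengthEq}. Therefore
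$$\ell_\zeta(W)[H_0]-\lambda[W_0]\in N(Z_0\setminus\{\zeta_0\})\subset\Omega_\bullet(V_0).$$
Base change to $A$ proves (2).
\end{proof}

\begin{cor}\label{GeneratorCor}
Let $A$ and $V$ be as above, and let $\Lambda\subset\Qb$ be a subring. For each $v\in V$, choose cycles of virtual dimension $\delta(v)$ with image in $\overline{\{v\}}$, whose multiplicities $\ell_v$ generate the unit ideal of $\Lambda$. Then the chosen cycles generate $\Omega_\bullet(V)\otimes\Lambda$ over $\Lb\otimes\Lambda$.
\end{cor}
\begin{proof}
Images of cycles are closed. So Proposition \ref{ApproxProp}(2) and Noetherian induction on $Z$ show that $N(Z)\otimes\Lambda$ lies in the span of the chosen cycles, for every closed $Z\subset V$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{thm}[Integral Spivak theorem]\label{SpivakThm}
Let $A$ be a field, a Dedekind domain or a complete Noetherian local ring, and let $X$ be a quasi-projective derived $A$-scheme. For each $x\in X$ the reduced closure of $x$ has an lci model $\wtil X_x$. For any choice of these models, the classes $[\wtil X_x\to X]$ generate $\Omega_\bullet(X)$ as an $\Lb$-module. In particular, the Abelian group $\Omega_\bullet(X)$ is generated by classes of integral complete intersection schemes.
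\end{thm}
\begin{proof}
The models exist by Proposition \ref{ModelProp}. By Theorem \ref{DedekindThm} and the Cohen structure theorem, we may assume that $A$ is a complete regular local ring. It is then approximable.

Let $V\to X$ be a cycle. We use Noetherian induction on its image. For $v\in V$ with image $x$, choose an lci model of the closure of the graph of the rational map from $\overline{\{v\}}$ to $\wtil X_x$. This is an lci model $W_v$ of $\overline{\{v\}}$ which maps to $\wtil X_x$. By Corollary \ref{GeneratorCor}, $1_V$ is an $\Lb$-linear combination of the $[W_v]$.

Now apply Proposition \ref{ApproxProp}(2) to $\wtil X_x$, its generic point and its identity cycle. It shows that $[W_v\to\wtil X_x]$ is the sum of an $\Lb$-multiple of $1_{\wtil X_x}$ and a vertical class. The cycles in the latter have images in $X$ strictly smaller than that of $V$, so the induction hypothesis applies to them.

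The last assertion follows from (B4), since an iterated projective bundle over an integral complete intersection is again one.
\end{proof}

\begin{thm}\label{RegularThm}
Let $A$ be an approximable regular ring, for instance a Dedekind domain, a regular local ring or a regular ring containing a field. For a subring $\Lambda\subset\Qb$, the following are equivalent:
\begin{enumerate}
\item for every quasi-projective derived $A$-scheme $X$, the $\Lambda$-module $\Omega_\bullet(X)\otimes\Lambda$ is generated by classes of regular schemes;
\item for every integral projective $A$-scheme $Y$, the degrees of the regular projective alterations of $Y$ generate the unit ideal of $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (2). By restriction, it holds for quasi-projective $Y$ as well. Given a cycle $V\to X$, apply Corollary \ref{GeneratorCor} to the regular alterations of the closures of the points of $V$. This writes $1_V$ as an $\Lb\otimes\Lambda$-linear combination of regular cycles. By (B4), it is a $\Lambda$-linear combination of regular cycles.

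Assume (1), and let $Y\subset\Pb^n_A$ be integral and closed, with generic point $\zeta$. By Proposition \ref{ApproxProp}(1), there is a cycle $W\to\Pb^n_A$ of virtual dimension $\delta(\zeta)$, with image in $Y$ and with $\ell_\zeta(W)=1$. Apply (1) to $X=W$. We get $1_W=\sum n_j[W_j]$, with $n_j\in\Lambda$ and with $W_j$ regular and connected of virtual dimension $\delta(\zeta)$. Being reduced, each $W_j$ maps to $Y$. By the dimension formula, it is either an alteration of $Y$ or not dominant. Applying $\ell_\zeta$ gives $1=\sum n_j\deg(W_j/Y)$, where the sum runs over the alterations.
\end{proof}

\begin{cor}\label{RegularCor}
Let $A$ be an excellent approximable regular ring, and let $X$ be a quasi-projective derived $A$-scheme. Then $\Omega_\bullet(X)\otimes\Lambda$ is generated over $\Lambda$ by classes of regular schemes in each of the following cases:
\begin{enumerate}
\item $\dim(A)\le3$, and all positive residual characteristics of $A$ are invertible in $\Lambda$;
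\item $\Qb\subset A$ and $\Lambda=\Zb$.
\end{enumerate}
\end{cor}
\begin{proof}
An integral scheme of finite type over a quasi-excellent scheme of dimension at most $3$ has a regular projective alteration whose degree is a product of its residual characteristics (\cite{temkin-alt}; see also \cite[Section 2.4]{annala-spivak}). An integral quasi-excellent Noetherian $\Qb$-scheme has a regular blow up \cite{temkin-zero}. Now apply Theorem \ref{RegularThm}.
\end{proof}

The generators in Theorem \ref{SpivakThm} cannot always be taken regular.

\begin{ex}\label{NagataEx}
There is a discrete valuation ring $A$ of characteristic $p$ with an element $a$ that is a $p$th power in $\widehat A$ but not in $A$ \cite[Appendix, Example 3]{nagata}. The scheme $X=\Spec\big(A[x]/(x^p-a)\big)$ is an integral complete intersection of dimension one. Its completion is not reduced, so its normalization is not finite. If a connected regular scheme $W$ were projective and dominant over $X$, then $\Gamma(W,\Oc_W)$ would be a normal domain finite over $X$, which is impossible. Thus every regular cycle restricts to zero at the generic point, whereas $1_X$ has multiplicity $1$ there. So regular cycles do not generate $\Omega_\bullet(X)\otimes\Qb$.
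\end{ex}

\subsection{Vanishing, extension and homotopy invariance}

We finish with integral forms of three applications in \cite{annala-spivak}.

\begin{cor}\label{VanishCor}
Let $A$ be an approximable regular ring and let $X$ be a quasi-projective derived $A$-scheme. Then $\Omega^A_i(X)=0$ for $i<-\dim(A)$.
\end{cor}
\begin{proof}
Let $V\to X$ be a cycle. By Proposition \ref{ApproxProp}(1) and Corollary \ref{GeneratorCor}, the $\Lb$-module $\Omega^A_*(V)$ is generated in degrees $\delta(v)\ge-\dim(A)$. Multiplication by $\Lb$ does not lower the degree. So $1_V=0$ if $V$ has smaller virtual dimension.
\end{proof}

\begin{cor}\label{ExtensionCor}
Let $A$ and $X$ be as in Theorem \ref{SpivakThm}.
\begin{enumerate}
\item For an open embedding $j:U\hook X$, the map $j^!:\Omega_\bullet(X)\to\Omega_\bullet(U)$ is surjective.
\item For a vector bundle $p:E\to X$, the map $p^!:\Omega_\bullet(X)\to\Omega_\bullet(E)$ is an isomorphism.
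\end{enumerate}
\end{cor}
\begin{proof}
For $x\in U$, the restriction of $\wtil X_x$ to $U$ is an lci model of the closure of $x$ in $U$. So (1) follows from Theorem \ref{SpivakThm}.

We deduce (2) as in \cite{annala-spivak}. The zero section shows that $p^!$ is injective. By (1), every class on $E$ extends to $\Pb(E\oplus\Oc)$, where we expand it by the projective bundle formula. The bundle $\Oc(1)$ is trivial on $E$, so only the term pulled back from $X$ survives restriction to $E$.
\end{proof}

\end{document}
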